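\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The double Poisson bracket via displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Entov--Polterovich dichotomy for functionals built from double Poisson brackets. The rigid half follows from Taylor's formula and the positivity of displacement energy. The flexible half comes from averaging a rapidly oscillating area form. The same arguments recover the known convergence rate and show that a $C^0$-small perturbation can shrink the oscillation of a double bracket by an arbitrarily large factor.
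\end{abstract}

\tableofcontents

\section{Introduction and main results}

Although the Poisson bracket involves derivatives, its maximum cannot drop much under a uniformly small perturbation of the two functions. Following work of Cardin and Viterbo \cite{CV} and Zapolsky \cite{Z}, this was established by Entov and Polterovich \cite{EP1} and, by another method, by Buhovsky \cite{Buh}. In \cite{EP2} Entov and Polterovich determined what survives of this phenomenon for double brackets. Our purpose is to give a simpler proof of their theorem.

\subsection{The dichotomy}

Fix a connected symplectic manifold $(M^{2n},\omega)$, open or closed. All functions on $M$ are smooth and compactly supported. We write $\|\cdot\|$ for the uniform norm, and $\osc F=\max F-\min F$. Convergence of functions is always uniform. For a pair $(F,G)$ set
$$P=\{F,G\},\qquad A=\{P,F\},\qquad B=\{P,G\},$$
$$\mu_\pm(F,G)=\max(\pm A),\qquad \nu_\pm(F,G)=\max(\pm B).$$
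These four numbers are non-negative, because $A$ vanishes at the critical points of $F$, and $B$ at those of $G$. For $v\in[0,\infty)^4\setminus\{0\}$ let
$$\Phi^v=v_1\mu_++v_2\mu_-+v_3\nu_++v_4\nu_-\;.$$
Write $\overline\Phi(F,G)$ for the lower limit of $\Phi(F',G')$ as $(F',G')\to(F,G)$. Lower semicontinuity of $\Phi$ means that $\overline\Phi=\Phi$. Following \cite{EP2}, we call $\Phi$ {\it weakly robust} if $\overline\Phi$ is positive wherever $\Phi$ is.

\begin{thm}[Dichotomy, \cite{EP2}]\label{thm-main}
\leavevmode
\begin{itemize}
\item[(i)] When $v_1+v_2=0$ or $v_3+v_4=0$, the functional $\Phi^v$ is weakly robust and fails to be lower semicontinuous.
\item[(ii)] When $v_1+v_2>0$ and $v_3+v_4>0$, it is lower semicontinuous.
\end{itemize}
\end{thm}

\subsection{Rigidity and flexibility}

Up to symmetry, the theorem is the sum of the next two propositions.

\begin{prop}[Rigidity]\label{prop-rigid}
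Let $(F_i,G_i)\to(F,G)$, and suppose that $\mu_+(F_i,G_i)\to m<\infty$. Then:
\begin{itemize}
\item[(a)] $\|\{F,G\}\|^2\leq 2m\cdot\osc G$;
\item[(b)] if the sequence $\nu_+(F_i,G_i)$ is bounded, then $\mu_+(F,G)\leq m$.
\end{itemize}
\end{prop}

\begin{prop}[Flexibility]\label{prop-flex}
For every $\eta>0$ there is a convergent sequence $(F_N,G_N)\to(F,G)$ of pairs on $M$ such that $\mu_\pm(F,G)>0$ and
$$\mu_\pm(F_N,G_N)\leq\eta\cdot\mu_\pm(F,G)$$
for both signs and all $N$.
\end{prop}

Both parts of Proposition~\ref{prop-rigid} are known from \cite{EP2}. There (a) is derived from the Landau--Hadamard inequality and the main theorem of \cite{EP1}. Part (b) is obtained by estimating the positive part of the Hofer norm of a commutator from both sides. The lower estimate needs McDuff's theorem that short segments of autonomous flows are minimizing \cite{McD1,McD2}, together with a computer-checked expansion of the Hamiltonian generating the commutator.

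We use none of these results and never compute a Hofer norm. For $H=F/s+G/t$, we look at how much $H$ drops when one follows the flow of $G$ for time $s$ and then the flow of $F$ for time $t$. By Taylor's formula this drop is an exact average of $tA+sB$. On the other hand, it involves only the two {\it endpoints} of the path, and for such a quantity a displacement argument allows passage to the uniform limit. The only input from symplectic topology is the energy-capacity inequality \cite{Hof,LM}.

Two ingredients of this argument are borrowed. The displacement argument, Lemma~\ref{lem-disp}, is the one Buhovsky used for the single bracket \cite[Theorem 1.1.2]{Buh}. The Taylor expression in Lemma~\ref{lem-taylor} is, up to signs and scaling, the function $Y$ in the proof of \cite[Lemma 3.3]{EP2}, where it bounds the norm of the commutator from above. The idea of taking $s\ll t$ also comes from \cite{EP2}. Our observation is that the first ingredient applies directly to the second, so that the commutator can be dispensed with.

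As for Proposition~\ref{prop-flex}, a numerically tuned example in \cite[Section 4]{EP2} achieves $\eta=0.99$, perturbing $F$ alone. We keep its idea of a fast oscillation in one coordinate, but place the oscillation in the symplectic form. The double bracket is then given by an exact linear formula, and no tuning is needed. As a by-product, the ratio $\overline{\osc A}/\osc A$ has infimum $0$, which answers the question in \cite[Remark 4.3]{EP2}.

\subsection{The convergence rate}

In \cite{EP2}, part (ii) of the dichotomy is deduced from a quantitative estimate. We do not need that estimate, but our method gives it as well. Let $\overline\Phi_\epsilon(F,G)$ be the infimum of $\Phi(F',G')$ over the pairs with $\|F'-F\|\leq\epsilon$ and $\|G'-G\|\leq\epsilon$.

\begin{thm}[Convergence rate, \cite{EP2}]\label{thm-rate}
Let $\Phi=\mu_++\nu_+$. For each pair $(F,G)$ there is a constant $C$ such that
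$$\Phi(F,G)-\overline\Phi_\epsilon(F,G)\leq C\epsilon^{1/3}\quad\text{for all }\epsilon>0.$$
\end{thm}

\medskip
\noindent{\sc Organization of the paper.} Propositions~\ref{prop-rigid} and \ref{prop-flex} are proved in Sections~\ref{sec-rigid} and \ref{sec-flex}, and Section~\ref{sec-end} assembles them into Theorem~\ref{thm-main}. Section~\ref{sec-rate} is a supplement containing the proof of Theorem~\ref{thm-rate}.

\medskip
\noindent{\bf Conventions.} Signs are as in \cite{EP2}: $dG=\omega(\cdot,\sgrad G)$ and $\{F,G\}=dF(\sgrad G)$. The Hamiltonian flows of $F$ and $G$ are $f_t$ and $g_t$, and those of $F'$ and $G'$ are $f'_t$ and $g'_t$. Thus
\begin{equation}\label{eq-der}
\begin{aligned}
-\tfrac{d}{dt}\,G\circ f_t&=P\circ f_t, &\qquad -\tfrac{d^2}{dt^2}\,G\circ f_t&=A\circ f_t,\\
\tfrac{d}{dt}\,F\circ g_t&=P\circ g_t, &\qquad \tfrac{d^2}{dt^2}\,F\circ g_t&=B\circ g_t.
\end{aligned}
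\end{equation}

\section{Rigidity via displacement}\label{sec-rigid}

\subsection{Preliminaries}

The Hofer distance $d(\phi,\phi')$ between compactly supported Hamiltonian diffeomorphisms is the infimum of the oscillations of the compactly supported Hamiltonians on $M\times[0,1]$ that generate $\phi^{-1}\phi'$. It is bi-invariant. Since the path $f_t^{-1}f'_t$ is generated by $(F'-F)\circ f_t$, we have
\begin{equation}\label{eq-hofer}
d(f_tg_s,f'_tg'_s)\leq 2t\|F-F'\|+2s\|G-G'\|\qquad(s,t\geq0).
\end{equation}

We use the following form of the energy-capacity inequality, valid on every symplectic manifold \cite[Theorem 1.1(ii)]{LM}. {\it If $U\subset M$ contains a symplectically embedded closed ball of radius $r$, then}
\begin{equation}\label{eq-ec}
d(\phi,\phi')<\pi r^2/2\quad\Longrightarrow\quad\phi(U)\cap\phi'(U)\neq\emptyset .
\end{equation}
For Theorem~\ref{thm-main} it matters only that each non-empty open set has some positive threshold of this kind.

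\begin{lemma}\label{lem-disp}
If $H_i\to H$ uniformly and $d(\phi_i,\phi)\to0$, then
$$\max(H-H\circ\phi)\leq\liminf_{i\to\infty}\,\max(H_i-H_i\circ\phi_i).$$
\end{lemma}

\begin{proof}
Given $x\in M$ and $\delta>0$, take a neighborhood $U$ of $x$ on which each of $H$ and $H\circ\phi$ varies by at most $\delta$. By \eqref{eq-ec}, for all large $i$ there are $x_i,y_i\in U$ with $\phi_ix_i=\phi y_i$. Hence
\begin{align*}
H_i(x_i)-H_i(\phi_ix_i)&\geq H(x_i)-H(\phi y_i)-2\|H_i-H\|\\
&\geq H(x)-H(\phi x)-2\delta-2\|H_i-H\|.
\end{align*}
Let $i\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The Landau--Hadamard bound}

\begin{proof}[Proof of Proposition~\ref{prop-rigid}(a)]
We start with the classical argument of Landau and Hadamard, as in \cite[Section 2]{EP2}. For any pair $(F,G)$, any $x\in M$ and any $t\in\R$, formulas \eqref{eq-der} give
$$-\osc G\leq G(x)-G(f_tx)\leq tP(x)+\tfrac12t^2\mu_+(F,G).$$
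Taking the discriminant in $t$ we get $P(x)^2\leq2\mu_+(F,G)\osc G$. Therefore
$$\|G-G\circ f_t\|\leq t\sqrt{2\mu_+(F,G)\osc G}\qquad(t>0).$$
Write this inequality for $(F_i,G_i)$. By \eqref{eq-hofer}, Lemma~\ref{lem-disp} applies with $H=\pm G$ and $\phi=f_t$, and it yields $\|G-G\circ f_t\|\leq t\sqrt{2m\osc G}$. Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{Semicontinuity of the double bracket}

\begin{lemma}\label{lem-taylor}
For $s,t>0$ put $H=F/s+G/t$ and $\phi=f_tg_s$. If $y=g_sx$, then
\begin{equation}\label{eq-key}
H(x)-H(\phi x)=\int_0^1(1-\tau)\bigl(tA(f_{\tau t}y)+sB(g_{-\tau s}y)\bigr)\,d\tau .
\end{equation}
In particular, $H-H\circ\phi\leq\frac12\bigl(t\mu_+(F,G)+s\nu_+(F,G)\bigr)$.
\end{lemma}

\begin{proof}
Conservation of energy gives $G(x)=G(y)$ and $F(\phi x)=F(y)$. So the left-hand side of \eqref{eq-key} equals
$$\frac{G(y)-G(f_ty)}{t}+\frac{F(g_{-s}y)-F(y)}{s}\;.$$
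Expand both fractions by Taylor's formula with integral remainder, using \eqref{eq-der}. The leading terms $P(y)$ and $-P(y)$ cancel, and the remainders add up to the right-hand side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rigid}(b)]
Suppose that $\nu_+(F_i,G_i)\leq K$. Fix $s,t>0$, and form $H_i,\phi_i$ from $(F_i,G_i)$ as in Lemma~\ref{lem-taylor}. Then $H_i\to H$, and $d(\phi_i,\phi)\to0$ by \eqref{eq-hofer}. The two lemmas give $H-H\circ\phi\leq\frac12(tm+sK)$. By \eqref{eq-key}, this says that for every $y\in M$
$$\int_0^1(1-\tau)\bigl(tA(f_{\tau t}y)+sB(g_{-\tau s}y)\bigr)\,d\tau\leq\tfrac12(tm+sK).$$
Let $s\to0$, divide by $t$, and let $t\to0$. The result is $A(y)\leq m$.
\end{proof}

\section{Shrinking the double bracket}\label{sec-flex}

Here we prove Proposition~\ref{prop-flex}. We first keep the functions fixed and vary the symplectic form, and then trade the change of form for a small change of the functions.

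\medskip
\noindent{\sc A family of forms.} Let $(p,q,z)$ be coordinates on $\R^2\times\R^{2n-2}$, and let $\omega_0$ be the standard form on the second factor. To a positive function $E(p,q)$ associate the symplectic form
$$\omega_E=E^{-1/2}\,dp\wedge dq+\omega_0 .$$
Fix $F,G\in C_c^\infty(\R^{2n})$ with $G=q$ near the origin and $F=p$ near $\supp G$. Let $C$ be a common bound for $|G_q|$ and $|G_{qq}|$. Near $\supp G$, the Hamiltonian field of $F$ with respect to $\omega_E$ is $\sqrt E\,\partial_q$. So the bracket $\{\{F,G\},F\}$ taken with respect to $\omega_E$ is
\begin{equation}\label{eq-AE}
A_E=-(\sqrt E\,\partial_q)^2G=-E\,G_{qq}-\tfrac12E_q\,G_q .
\end{equation}

\medskip
\noindent{\sc Oscillation and averaging.} Choose a smooth function $\rho:\R/\Z\to(0,1)$ with
$$\kappa:=\frac{\int\rho^3}{(\int\rho)^3}>\frac{C}{\eta}\;.$$
Any sufficiently narrow peak will do: if $\rho=1/2$ on an interval of length $\delta$ and $\int\rho\leq\delta$, then $\kappa\geq1/(8\delta^2)$. Put $b=\rho^{-2}>1$, and for $|a|\leq1$ define $h(a)$ by
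$$h(a)^{-1/2}=\int_0^1(b(\theta)+a)^{-1/2}\,d\theta .$$
Differentiation gives $h'(0)=\kappa$. For a large constant $k$ set
$$E_N(p,q)=b(Np)+\sin kq,\qquad E(q)=h(\sin kq),$$
so that $\omega_E$ is the average of $\omega_{E_N}$ over $p$. By \eqref{eq-AE},
$$\|A_{E_N}\|\leq C(1+\max b)+Ck/2\quad\text{for all }N,$$
$$A_E(0,0,0)=-\kappa k/2,\qquad A_E(0,\pi/k,0)=\kappa k/2,$$
provided $k$ is so large that $G=q$ near $(0,\pi/k,0)$. Since $C<\eta\kappa$, we can fix $k$ such that
\begin{equation}\label{eq-gain}
\|A_{E_N}\|\leq\eta\,\kappa k/2\leq\eta\cdot\max(\pm A_E)\quad\text{for all }N.
\end{equation}

\medskip
\noindent{\sc Moving the oscillation to the functions.} We use an explicit case of Moser's construction \cite{Mos}. Define
$$\psi_N(p,q,z)=\left(\int_0^p\sqrt{\frac{E(q)}{E_N(u,q)}}\;du,\ q,\ z\right).$$
As a function of $u$, the integrand is positive and $1/N$-periodic with mean $1$. Hence $\psi_N$ is a diffeomorphism that moves each point by at most $1/N$. Moreover, $\psi_N^*\omega_E=\omega_{E_N}$. The functions
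$$F_N=F\circ\psi_N^{-1},\qquad G_N=G\circ\psi_N^{-1}$$
therefore converge uniformly to $F$ and $G$, and the bracket $\{\{F_N,G_N\},F_N\}$ with respect to the {\it fixed} form $\omega_E$ equals $A_{E_N}\circ\psi_N^{-1}$. By \eqref{eq-gain}, this proves the proposition for $(\R^{2n},\omega_E)$.

\medskip
\noindent{\sc Passing to $M$.} The form $\omega_E$ becomes standard once the coordinate $q$ is replaced by $\int_0^qE^{-1/2}$. All our functions are supported in one bounded open set $V$. For small $c>0$, therefore, $(V,c\,\omega_E)$ embeds symplectically in a Darboux chart of $M$. The factor $c$ multiplies every double bracket by $c^{-2}$ and does not affect \eqref{eq-gain}. Extending the functions by zero completes the proof. \qed

\section{Completing the proof of the dichotomy}\label{sec-end}

The substitutions
$$(F,G)\mapsto(F,-G),\qquad(F,G)\mapsto(-F,G),\qquad(F,G)\mapsto(-G,-F)$$
turn $(A,B)$ into $(-A,B)$, $(A,-B)$ and $(B,A)$, respectively. So we are free to exchange $\mu_+$ with $\mu_-$, to exchange $\nu_+$ with $\nu_-$, and to exchange $\mu_\pm$ with $\nu_\pm$.

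\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
By symmetry, let $\Phi^v=v_1\mu_++v_2\mu_-$ with $v_1>0$. If $\Phi^v(F,G)>0$, then $\{F,G\}\not\equiv0$, and Proposition~\ref{prop-rigid}(a) gives
$$\overline{\Phi^v}(F,G)\geq v_1\frac{\|\{F,G\}\|^2}{2\osc G}>0 .$$
Proposition~\ref{prop-flex} with $\eta=1/2$ supplies a pair at which $\overline{\Phi^v}\leq\Phi^v/2<\Phi^v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Let $(F_i,G_i)\to(F,G)$ and $\Phi^v(F_i,G_i)\to L<\infty$. By the assumption on $v$, at least one of $\mu_\pm$ and at least one of $\nu_\pm$ is bounded along the sequence. Proposition~\ref{prop-rigid}(b), applied to subsequences and combined with the symmetries, shows that each of the four functionals $\Lambda=\mu_\pm,\nu_\pm$ satisfies $\Lambda(F,G)\leq\liminf\Lambda(F_i,G_i)$. Summing with the weights $v_j$ gives $\Phi^v(F,G)\leq L$.
\end{proof}

\section{The convergence rate via displacement}\label{sec-rate}

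To prove Theorem~\ref{thm-rate} we replace the neighborhood in Lemma~\ref{lem-disp} by an explicit thin box. Buhovsky \cite{Buh} obtains rates for the single bracket in this manner. The scales $s$ and $t$ below are those of \cite{EP2}.

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
Constants in $O(\cdot)$ depend only on $F$ and $G$. Put $K=\Phi(F,G)$. Since $\overline\Phi_\epsilon\geq0$, it suffices to treat small $\epsilon$. We need only consider pairs $(F',G')$ within $\epsilon$ of $(F,G)$ for which $\Phi(F',G')\leq K$. By the symmetry $(F,G)\mapsto(-G,-F)$, it is enough to prove that
\begin{equation}\label{eq-goal}
\mu_+(F,G)\leq\mu_+(F',G')+O(\epsilon^{1/3}).
\end{equation}
We may assume that $\mu_+(F,G)>0$. Let $y_0$ be a maximum point of $A$. Then $A(y_0)\neq0$, so $dF(y_0)\neq0$.

In the inductive proof of Darboux's theorem \cite[\S43]{Arn}, the first coordinate can be any function with non-zero differential, and the construction depends smoothly on parameters. Hence for all small $\lambda$ there are Darboux coordinates $p_j,q_j$ on a fixed neighborhood of $y_0$, centered at $y_0$ and smooth in $\lambda$, with $p_1=F+\lambda G+\text{const}$. Take
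$$t=\epsilon^{1/6},\qquad s=t^3,\qquad\lambda=t^2,$$
and form $H,\phi$ from $(F,G)$ and $H',\phi'$ from $(F',G')$ as in Lemma~\ref{lem-taylor}. Then
$$H=t^{-3}p_1+\text{const},\qquad\|H-H'\|\leq2t^3,\qquad d(\phi,\phi')\leq4t^7 .$$

Let $U$ be the box on which $|p_1|<3t^6$ and all other coordinates are less than $t$ in absolute value. It is a product of open rectangles of area at least $12t^7$. An open rectangle is symplectomorphic to a disc of the same area, so $U$ contains a symplectic ball with $\pi r^2=10t^7$. By \eqref{eq-ec} there are $x,x'\in U$ with $\phi x=\phi'x'$. Since $|H(x)-H(x')|\leq6t^3$, Lemma~\ref{lem-taylor} gives
$$H(x)-H(\phi x)\leq H'(x')-H'(\phi'x')+10t^3\leq\tfrac12t\,\mu_+(F',G')+\bigl(\tfrac12K+10\bigr)t^3 .$$
The points $f_{\tau t}g_sx$, $\tau\in[0,1]$, lie within distance $O(t)$ of the maximum point $y_0$. So $A\geq\mu_+(F,G)-O(t^2)$ at these points, and \eqref{eq-key} gives
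$$H(x)-H(\phi x)\geq\tfrac12t\,\mu_+(F,G)-O(t^3).$$
As $t^2=\epsilon^{1/3}$, the last two displays imply \eqref{eq-goal}.
\end{proof}

\begin{rem}
The argument does not decide whether the exponent $1/3$ is sharp \cite[Question 1.4]{EP2}. Nor do we address semicontinuity for longer iterated brackets, for which see \cite[Section 6]{EP2} and \cite{EPR}.
\end{rem}

\end{document}
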